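\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Symm}{\mathcal{S}}
\newcommand{\FF}{\mathsf{F}}

\begin{document}
\title{Indecomposable invariants of $p\times p$ matrices and nil algebras in characteristic $p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an infinite field of odd characteristic $p$, the highest degree of an indecomposable invariant of $d$ matrices of size $p\times p$ is shown to lie between $\binom p2d-O_p(1)$ and $\frac54\binom p2d+1$. The same holds for the nilpotency degree of the relatively free $d$-generated algebra with the identity $x^p=0$. For every size $n\geq p$ and large $d$, a lower bound of order $n^3d/p$ is obtained.
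\end{abstract}

\section{Introduction}\label{section_intro}

Throughout, $K$ is an infinite field of odd characteristic $p$, and algebras are associative $K$-algebras. We put
$$q=(p-1)/2,\qquad\text{so that}\qquad pq=\binom p2 .$$

Let $X_1,\ldots,X_d$ be generic $n\times n$ matrices and let $R_{n,d}$ be the algebra of polynomials in their entries that are invariant under simultaneous conjugation. Donkin~\cite{Donkin92} showed that it is generated by the coefficients $\si_k$ of the characteristic polynomials of products of the $X_i$. Write $R_{n,d}^+$ for the ideal of invariants without constant term. A homogeneous element of $R^+_{n,d}$ is \emph{indecomposable} if it lies outside $(R_{n,d}^+)^2$. The highest degree $D(n,d)$ of such an element is also the highest degree in any minimal homogeneous generating system.

Let $\F_d=K\langle x_1,\ldots,x_d\rangle$, and let $\I_n$ be the ideal generated by all $z^n$, where $z\in\F_d$ has no constant term. The \emph{nilpotency degree} $N(n,d)$ is the least $N$ such that all words of length $N$ belong to $\I_n$.

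For $p>n$ the numbers $D(n,d)$ and $N(n,d)$ are bounded independently of $d$, whereas for $p\leq n$ they grow linearly in $d$. The problem is to find the rate of this growth. In a given characteristic it first arises for $n=p$. The answer is known in two such cases: $D(2,d)=d$ in characteristic two for $d>2$~\cite{DKZ}, and $N(3,d)=3d+1$ in characteristic three for $d>1$~\cite{Lopatin05}. For larger $p$, the published estimates known to us only place the coefficient of $d$ between $p-1$ and $\min\{p^4,\,4\cdot 2^{p/2}\}$. We determine it up to a factor smaller than $5/4$.

\begin{theo}\label{theo_main}
Let $d\geq2$.
\begin{enumerate}
\item[1)] We have
$$\binom p2\bigl(d-(q+1)^2-1\bigr)<D(p,d)\leq N(p,d)\leq\left(\binom p2+\binom q2\right)d+1 .$$
\item[2)] If $n\geq 2p$ and $s=\lfloor n/p\rfloor$, then both $D(n,d)$ and $N(n,d)$ exceed
$$\frac{s^3}{8}\binom p2\bigl(d-(q+1)^2-s\bigr).$$
\end{enumerate}
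\end{theo}

For $p=3$ the upper bound is the exact value $3d+1$. The theorem is deduced from the following statement about the degree of a word in each letter.

\begin{theo}\label{theo_letters}
\begin{enumerate}
\item[1)] A word of degree greater than $\binom p2+\binom q2$ in some letter belongs to $\I_p$.
\item[2)] For every $d$ there is a word outside $\I_p$ that has degree $\binom p2$ in each of $d$ letters and involves at most $(q+1)^2$ other letters, each of them once.
\end{enumerate}
\end{theo}

For a quiver $\Q$, let $D(\Q,\boldsymbol{n})$ be the highest degree of an indecomposable invariant of its representations of dimension $\boldsymbol n$. Lopatin~\cite{Lopatin07} proved that $D(\Q,(2,\ldots,2))\leq md$ in characteristic two, where $\Q$ has $d\geq2$ arrows and $m$ is the greatest length of a closed path without self-intersections. His examples of asymptotic sharpness are built on the quivers in the next corollary. On these quivers, in dimension $(p,\ldots,p)$, the coefficient of $md$ therefore lies asymptotically between $\binom p2$ and $\binom p2+\binom q2$.

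\begin{cor}\label{cor_quiver}
Let $\Q$ be an oriented cycle of length $m$ in which one arrow is replaced by $t\geq2$ parallel arrows. Then $D(\Q,(n,\ldots,n))=mD(n,t)$, so the bounds of Theorem~\ref{theo_main}, multiplied by $m$, hold for $\Q$.
\end{cor}

The upper bound uses a feature of the case $n=p$. A symmetrization or an antisymmetrization over $p$ places can be both inserted into a relation and cancelled from it. Exchanging one for the other moves $p$ beads along a line, and the bound is read off from their motion. For the lower bound we construct a nil algebra from $q\times q$ matrices over a supercommutative ring by discarding traces on modules of dimension divisible by $p$.

Section~\ref{section_known} recalls earlier results, and Section~\ref{section_Zubkov} links invariants with nil algebras. Relations between words are derived in Section~\ref{section_relations}. Section~\ref{section_aux} collects facts on representations of supergroups. Part~1 of Theorem~\ref{theo_letters} is proved in Section~\ref{section_upper} and part~2 in Section~\ref{section_examples}, where the proofs of Theorem~\ref{theo_main} and Corollary~\ref{cor_quiver} are completed.

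\begin{remark}
We do not determine the exact coefficient of $d$ for $p\geq5$; we expect it to be $\binom p2$. Nor do we prove an upper bound matching part~2 of Theorem~\ref{theo_main}.
\end{remark}

\section{Matrix invariants and nil algebras}\label{section_known}

The Nagata--Higman Theorem gives $N(n,d)<2^n$ in characteristic zero or greater than $n$ (see~\cite{Higman}). In characteristic zero Razmyslov~\cite{Razmyslov74} proved the bound $n^2$, which Goel~\cite{Goel} recently lowered to $n^2-2$ for $n\geq3$. Kuzmin's lower bound $n(n+1)/2$ is discussed in~\cite{Domokos}.

Domokos, Kuzmin, and Zubkov~\cite{DKZ} discovered that $D(n,d)\geq d$ for $p\leq n$. The commutative algebra with the relations $x_i^p=0$ shows that $N(p,d)>(p-1)d$. The case $n=3$ was settled by Lopatin~\cite{Lopatin04,Lopatin05}. Upper bounds on $N(n,d)$ that are linear in $d$ were found by Belov and Kharitonov~\cite{BelovKh} and by Lopatin~\cite{Lopatin12}; the latter is $4\cdot2^{n/2}d$ for $p>n/2$. Derksen and Makam~\cite{DM} proved that $D(n,d)\leq(d+1)n^4$, and Domokos~\cite{Domokos} deduced that $N(n,d)\leq(d+2)n^4$.

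Several ideas below come from elsewhere. The symmetry between symmetrizers and antisymmetrizers is the basis of Razmyslov's bound. Razmyslov also used trace identities to construct non-nilpotent algebras in characteristic $p$ (see~\cite{Razmyslov94}). Discarding modules of dimension zero goes back to Gelfand and Kazhdan~\cite{GK} and to Georgiev and Mathieu~\cite{GM}. The supermatrices of Section~\ref{section_examples} form the queer superalgebra studied by Sergeev~\cite{Sergeev}. Serganova's odd reflections were applied to symmetric groups by Brundan and Kujawa~\cite{BK}.

\section{Zubkov's Theorem}\label{section_Zubkov}

Extending the infinite field $K$ changes neither $D(n,d)$ nor the set of words in $\I_n$. So we assume that $K$ is algebraically closed. Let $T_{n,d}$ be the matrix algebra generated over $R_{n,d}$ by $X_1,\ldots,X_d$. The first part of the next theorem follows from Zubkov's description of relations~\cite{Zubkov}; for both parts see~\cite{Domokos}.

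\begin{theo}\label{theo_Zubkov}
\begin{enumerate}
\item[1)] The kernel of the homomorphism $\F_d\to T_{n,d}/R_{n,d}^+T_{n,d}$, $x_i\mapsto X_i$, is $\I_n$.
\item[2)] $N(n,d)\leq D(n,d+1)$.
\end{enumerate}
\end{theo}

\begin{lemma}\label{lemma_DN}
We have $D(p,d)\leq N(p,d)$.
\end{lemma}
\begin{proof}
For $k<p$ Newton's formulas express $\si_k$ through traces of powers, and $\si_p=\det$ is multiplicative. Hence $R_{p,d}$ is generated by traces of words and by the elements $\det X_i$, which have degree $p\leq N(p,d)$. A word $w$ in the $X_i$ of length at least $N(p,d)$ lies in $R^+_{p,d}T_{p,d}$, so $\tr(wX_i)\in(R^+_{p,d})^2$.
\end{proof}

\begin{lemma}\label{lemma_matrices}
Let $Z$ be an $s\times s$ matrix over $\F_d/\I_p$ whose constant terms form a nilpotent matrix. Then $Z^{sp}=0$.
\end{lemma}
\begin{proof}
Lift $Z$ to $\F_d$ and substitute generic $p\times p$ matrices. The result is an $sp\times sp$ matrix over a polynomial ring. Its coefficients $\si_k$ are invariants that vanish at the origin. By the Cayley--Hamilton Theorem, all $p\times p$ blocks of its $sp$-th power lie in $R^+_{p,d}T_{p,d}$. Now apply Theorem~\ref{theo_Zubkov}.
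\end{proof}

\section{Relations between words}\label{section_relations}

Fix a letter $x\in\{x_1,\ldots,x_d\}$ and put $\mathcal G=K\langle x_0,x_1,\ldots,x_d\rangle$. Define a linear map $f:\mathcal G\to\F_d/\I_p$ by $f(ux_0v)=vu$ for $u,v\in\F_d$, and let $f$ vanish on words whose degree in $x_0$ is not one. Then $f(uv)=f(vu)$ for all $u,v\in\mathcal G$.

For $k\geq1$ consider the skew group algebra $\A_k=\mathcal G^{\otimes k}\rtimes\Symm_k$. It has a basis of \emph{diagrams} $(u_1\otimes\cdots\otimes u_k)\si$, where the $u_i$ are words, possibly empty. A diagram consists of $k$ strands. The strand from input $i$ to output $\si(i)$ carries the word $u_{\si(i)}$, and words are multiplied when strands are joined. Adding a strand with the empty word embeds $\A_{k-1}$ into $\A_k$.

For $k\geq2$ define a linear map $\Tr:\A_k\to\A_{k-1}$ by joining output $k$ of a diagram to input $k$; the result is zero if a closed loop appears. Define a linear map $\Phi:\A_k\to\F_d/\I_p$ by joining every output to the input with the same number. If a single loop appears, then $\Phi$ is the value of $f$ on the word along this loop; otherwise $\Phi$ is zero. Comparing the closed diagrams on the two sides, we get
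\begin{equation}\label{eq_Phi}
\Phi(gh)=\Phi(hg),\qquad \Phi(g'h)=\Phi(g'\Tr h)\qquad(g,h\in\A_k,\ g'\in\A_{k-1}).
\end{equation}
For $h\in\A_k$ write $h\equiv0$ if $\Phi(h\A_k)=0$. By~\eqref{eq_Phi}, such elements form a two-sided ideal, and the relation $h\equiv0$ is preserved by $\Tr$ and by adding a strand.

Let $t_i\in\A_k$ be the tensor with $x$ in place $i$ and $1$ elsewhere. For a non-empty set $I\subset\{1,\ldots,k\}$ put
$$e_I^+=\sum_{\si\in\Symm_I}\si,\qquad e_I^-=\sum_{\si\in\Symm_I}\sgn(\si)\si .$$
Denote by $h_r(I)$ the complete symmetric polynomial of degree $r$ in the $t_i$ with $i\in I$. Denote by $\eta_{r,k}$ the elementary symmetric polynomial of degree $r$ in $t_1,\ldots,t_k$.

\begin{lemma}\label{lemma_relations}
\begin{enumerate}
\item[a)] If $r\geq0$ and $r+\#I>p$, then $h_r(I)e_I^\pm\equiv0$. In particular, $e_I^\pm\equiv0$ for $\#I>p$.
\item[b)] For $I=\{k+1,\ldots,k+p\}$ we have $\eta_{r,k+p}\,e_I^\pm\equiv\eta_{r,k}\,e_I^\pm$.
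\item[c)] For the same $I$ and $h\in\A_k$, the relation $he_I^\pm\equiv0$ implies $h\equiv0$.
\item[d)] If $\eta_{r,r}\equiv0$, then every word of degree at least $r$ in $x$ belongs to $\I_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{a)} The automorphism $\si\mapsto\sgn(\si)\si$ of $\A_k$ multiplies $\Phi$ by $(-1)^{k-1}$, so it suffices to treat $e_I^+$. We can assume that $I=\{1,\ldots,k\}$. Since $h_r(I)e_I^+$ absorbs permutations, it is enough to show that
$$\Phi\bigl(h_r(I)e_I^+\,(u_1\otimes\cdots\otimes u_k)\bigr)=0$$
for words $u_i$ of which only $u_k$ contains $x_0$. The left hand side is the coefficient of $\lambda_1\cdots\lambda_{k-1}$ in $f(u_kz^{r+k-1})$, where $z=x+\sum_{i<k}\lambda_iu_i$ and $\lambda_i\in K$. Modulo $\I_p$, the element $z^p$ equals $\sum\lambda_i^p$, summed over those $i$ for which $u_i$ is empty. Since $r+k-1\geq p$, the coefficient vanishes.

\textbf{b)} Let $\zeta$ be a variable. By part~a), $\prod_{i\in I}(1-\zeta t_i)^{-1}e_I^\pm\equiv e_I^\pm$. Multiply by $\prod_{i\leq k+p}(1-\zeta t_i)$ and compare coefficients.

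\textbf{c)} The map $\Tr$ sends the symmetrizer or antisymmetrizer on the last $j\geq2$ strands to $\pm(j-1)$ times the one on $j-1$ strands. Hence $\Tr^{p-1}(he_I^\pm)=\pm(p-1)!\,h$, and $h\equiv0$ in $\A_{k+1}$. Multiplying by the transposition $(k,k+1)$ and applying $\Tr$, we get $h\equiv0$ in $\A_k$.

\textbf{d)} Modulo $\I_p$, the word $w_0xw_1\cdots xw_r$ equals $f(xw_1\cdots xw_rx_0w_0)$, which lies in $\Phi(t_1\cdots t_r\A_r)$.
\end{proof}

\section{Some notations and auxiliary results}\label{section_aux}

Let $U$ be a superspace with a basis consisting of finitely many odd vectors and at most one even vector. A weight of the supergroup $GL(U)$ assigns an integer coordinate to each basis vector. Once the basis is ordered, a simple supermodule $L$ is determined up to parity by its highest weight. The order of the odd vectors is fixed. We write $L(\mu)$ if there is no even vector, $L(a\,|\,\mu)$ if the even vector comes first, and $L(\mu\,|\,a)$ if it comes last. We use two standard facts.
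\begin{enumerate}
\item[(A)] (Serganova's rule, see~\cite[Section~4]{BK}.) Interchange the even vector with an adjacent odd one. If the sum of the two corresponding coordinates of the highest weight of $L$ is divisible by $p$, then the highest weight does not change. Otherwise one unit passes between these coordinates, to the vector that now comes earlier.
\item[(B)] Among all weights of $L$, the highest one has the greatest first coordinate. The weight spaces with this first coordinate form a simple module over the supergroup of the remaining vectors. Its highest weight is obtained by deleting that coordinate. The same holds for the least value of the last coordinate.
\end{enumerate}
Fact~(B) is proved as for algebraic groups. The subspace in question is generated by the highest weight vector. Every non-zero submodule of it contains a vector killed by all raising operators of $GL(U)$, hence contains the highest weight vector.

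For a finite dimensional $K\Symm_k$-module $M$, let $\FF_U(M)$ be the image of $\sum_{\si\in\Symm_k}\si$ on $U^{\otimes k}\otimes M$, where $\Symm_k$ permutes the factors of $U^{\otimes k}$ with the rule of signs. This is a $GL(U)$-supermodule whose weights have non-negative coordinates with sum $k$. The functor $\FF_U$ preserves direct sums, injections, and surjections.

Let $u$ be a basis vector, let $U'$ be spanned by the other basis vectors, and let $I$ consist of the last $j$ places. Taking the component of a tensor that has $u$ exactly in the places of $I$, we obtain an isomorphism
\begin{equation}\label{eq_slice}
\bigl(\text{the part of }\FF_U(M)\text{ of degree }j\text{ in }u\bigr)\simeq\FF_{U'}(e_I^\pm M).
\end{equation}
Here the sign is $+$ for even $u$ and $-$ for odd $u$, and $e^\pm_\emptyset=1$.

We say that a partition $\mu$ \emph{occurs} in $M$ if $L(\mu)$ is a composition factor of $\FF_U(M)$ for a large purely odd $U$. By~(B) and~\eqref{eq_slice} with $j=0$, this does not depend on $\dim U$. For the same reason it is equivalent to $L(\mu\,|\,0)$ being a composition factor after an even vector is added. Some partition occurs in every non-zero $M$, since the weight space of weight $(1^k)$ is isomorphic to $M$. If a module is a sum of submodules isomorphic to $M$, then the same partitions occur in it as in $M$.

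\begin{lemma}\label{lemma_box}
If $k>q^2$, then the elements $e_I^+$ and $e_I^-$ with $\#I=q+1$ generate the unit ideal of $K\Symm_k$.
\end{lemma}
\begin{proof}
Let $M\neq0$ be annihilated by these elements, and let $\mu$ occur in $M$. By~\eqref{eq_slice}, all coordinates of all weights of $\FF_U(M)$ are at most $q$. In $L(\mu\,|\,0)$ move the even vector to the front. As $2q<p$, rule~(A) shows that its coordinate gains one unit from every non-zero part of $\mu$. So $\mu$ has at most $q$ parts, and $k=|\mu|\leq q^2$.
\end{proof}

\section{Upper bounds}\label{section_upper}

Fix $r\geq1$ and suppose that some word of degree $r$ in $x$ lies outside $\I_p$. Let $M_k$ be the left $K\Symm_k$-module $K\Symm_k\,\eta_{r,k}$ taken modulo $\equiv$; it is zero for $k<r$. Call a partition $\mu$ \emph{admissible} if it occurs in $M_{|\mu|}$. By Lemma~\ref{lemma_relations}d), $M_r\neq0$, so admissible partitions exist. Each of them satisfies
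\begin{equation}\label{eq_size}
|\mu|\geq r .
\end{equation}
By Lemma~\ref{lemma_relations}a) and~\eqref{eq_slice}, all coordinates of all weights of $\FF_U(M_k)$ lie between $0$ and $p$.

\begin{lemma}\label{lemma_twist}
For a partition $\mu$ of $k$, the following conditions are equivalent:
\begin{enumerate}
\item[a)] $\mu$ is admissible;
\item[b)] the partition $(p,\mu)$ is admissible;
\item[c)] $L(p\,|\,\mu)$ is a composition factor of $\FF_U(M_{k+p})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I=\{k+1,\ldots,k+p\}$. By~(B) and~\eqref{eq_slice}, conditions b) and c) say that $\mu$ occurs in $e_I^-M_{k+p}$ and in $e_I^+M_{k+p}$, respectively. The element $\eta_{r,k+p}$ commutes with $\Symm_{k+p}$. Hence $e_I^\pm M_{k+p}$ is the sum of the $K\Symm_k$-modules $K\Symm_k\,\eta_{r,k+p}\,e_I^\pm\si$ over all $\si\in\Symm_{k+p}$. Each of them is isomorphic to $M_k$ by parts b) and c) of Lemma~\ref{lemma_relations}.
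\end{proof}

Let $\mu$ be a partition with $\mu_1\leq p$ and let $\rho$ be its conjugate. The \emph{beads} of $\mu$ are the $p$ distinct integers $c_i=\rho_i+p-i$, where $1\leq i\leq p$. Adding a part equal to $p$ translates all beads by one. Call a set of $p$ integers \emph{admissible} if it is a translate of the set of beads of an admissible partition. By Lemma~\ref{lemma_twist}, parts equal to $p$ can be deleted from such a partition. Therefore~\eqref{eq_size} gives
\begin{equation}\label{eq_beads}
\sum_{c\in Z}(c-\min Z)\geq r+pq\qquad\text{for every admissible set }Z.
\end{equation}

\begin{lemma}\label{lemma_motion}
There is a sequence $(Z_j)_{j\in\ZZ}$ of admissible sets with the following property. Let $A_j=\min Z_j$. Then $Z_j$ has a least element $B_j\geq A_j+p$, all elements of $Z_j$ are less than $B_j+p$, and
$$Z_{j+1}=\bigl(Z_j\setminus\{A_j,B_j\}\bigr)\cup\{A_j+p,\,B_j+p\}.$$
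\end{lemma}
\begin{proof}
\textbf{1.} We first construct a successor of any admissible set. Let $\mu$ be admissible with $\mu_1<p$, let $\rho$ be its conjugate, and let $g$ be the greatest index with $\mu_g\geq g$. Take $U$ with sufficiently many odd vectors. In the composition factor $L(p\,|\,\mu)$ move the even vector to the end, and denote its current coordinate by $a$. By rule~(A), the following happens.

At the part $\mu_i$ with $i\leq g$ we have $a=p-i+1$ and $p<a+\mu_i<2p$. So each of these parts gains a unit, and $a$ becomes $p-g$. The parts with $g<i\leq\rho_g$ are equal to $g$ and do not change. All later parts satisfy $a+\mu_i<p$, so the next $p-g$ of them gain a unit and $a$ becomes zero. The remaining parts must be zero, because $a$ cannot become negative. Thus $\rho_1\leq\rho_g+p-g$.

We arrive at $L(\mu^+\,|\,0)$, so $\mu^+$ is admissible. Its conjugate is
$$(\rho_g+p-g,\ \rho_1,\ldots,\rho_{g-1},\ g,\ \rho_{g+1},\ldots,\rho_{p-1}).$$
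The beads of $\mu$ satisfy $c_p=0$, $c_g\geq p>c_{g+1}$, and $c_1<c_g+p$. The beads of $\mu^+$ are obtained by adding $p$ to $c_p$ and to $c_g$ and then subtracting one from all beads. Up to translation, this is the required step.

\textbf{2.} We now construct a predecessor. Let $\nu$ be admissible with $\nu_1<p$. Add $p$ parts equal to $p$ to obtain an admissible partition $\tilde\nu$. In $L(\tilde\nu\,|\,0)$ move the even vector to the front. Its coordinate becomes one at the last non-zero part, never decreases, and never exceeds $p$. While it is less than $p$, it increases at every part equal to $p$. So we arrive at $L(p\,|\,\tilde\mu)$, and $\tilde\mu$ is admissible by Lemma~\ref{lemma_twist}.

Let $\mu$ be obtained from $\tilde\mu$ by deleting the parts equal to $p$. When the even vector is moved back, these parts do not change. Hence $\mu^+$ and $\nu$ differ only in parts equal to $p$, as required.
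\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{theo_letters}]
We show that $r\leq pq+\binom q2$. The numbers $A_j$ of Lemma~\ref{lemma_motion} strictly increase; let $A$ be the set of all of them. For $y\in\ZZ$ put $Z(y)=Z_j$, where $j$ is the least index with $A_j\geq y$, and define
$$\Sigma(y)=\sum_{c\in Z(y)}(c-y),\qquad \ell(y)=\#\bigl(A\cap[y,y+p)\bigr).$$
By~\eqref{eq_beads}, $\Sigma(y)\geq r+pq$. Each step adds $2p$ to the sum of the beads, so
\begin{equation}\label{eq_steps}
\Sigma(y+1)-\Sigma(y)=\left\{\begin{array}{rl}p,&\text{if }y\in A,\\-p,&\text{otherwise.}\end{array}\right.
\end{equation}
In all steps starting from $Z(y)$, the numbers $B_j$ and the new positions of beads are at least $y+p$. Therefore
\begin{equation}\label{eq_window}
Z(y)\cap[y,y+p)=A\cap[y,y+p).
\end{equation}
If $y\in A$, then $y+p\in Z(y+1)$, and so $y+p\in A$ by~\eqref{eq_window}. Thus $\ell(y+1)-\ell(y)\in\{0,1\}$.

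By~\eqref{eq_steps}, $\Sigma(y+p)-\Sigma(y)=p(2\ell(y)-p)$. Since $\Sigma$ is bounded below on $\ZZ$, the function $\ell$ takes values both below and above $p/2$. After a translation we can assume that $\ell(0)=q$ and $\ell(1)=q+1$. Then $0\notin A$ and $p\in A$. Write $Z(0)=Z(1)=Z_j$; this set contains $p$ by~\eqref{eq_window}.

We claim that $B_{j-1}<p$. Since $A_{j-1}<0$, we have $A_{j-1}+p<p$. If $B_{j-1}+p=p$, the claim is clear. Otherwise the bead $p$ was not moved in the step from $Z_{j-1}$ to $Z_j$, and the claim follows from the minimality of $B_{j-1}$. Hence $\max Z_j=B_{j-1}+p<2p$.

So $Z(0)$ consists of the elements $a_1<\cdots<a_q$ of $A\cap[1,p)$, the number $p$, and $q$ further numbers less than $2p$. Put $b=\max_i(a_i-2i+2)$, so that $b\geq a_1\geq1$. Then
$$\Sigma(0)\leq qb+q(q-1)+p+2pq-\binom{q+1}{2}.$$
By~\eqref{eq_steps}, $\Sigma(a_i)=\Sigma(0)-p(a_i-2i+2)$. As $(q-p)b\leq q-p$, we obtain
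$$r+pq\leq\Sigma(0)-pb\leq q^2+2pq-\binom{q+1}{2}=2pq+\binom q2 .\qedhere$$
\end{proof}

\section{Examples}\label{section_examples}

In this section $V=K^q$ and $G=GL(V)$. Let $C$ be the supercommutative algebra generated by
\begin{enumerate}
\item[$\bullet$] the even entries of $q\times q$ matrices $Y_1,Y_2,\ldots$,
\item[$\bullet$] the odd entries of $q\times q$ matrices $\Xi_1,\Xi_2,\ldots$,
\item[$\bullet$] odd elements $\theta_1,\theta_2,\ldots$,
\end{enumerate}
subject to the relations that the $p$-th power of every even generator is zero. The group $G$ acts on $C$ by conjugating the matrices and fixing the $\theta_j$.

Let $\Ng$ be the set of invariants in $C$ on which all $G$-invariant linear forms $C\to K$ vanish. Every $G$-equivariant linear map $C\to C$ preserves $\Ng$. In particular, $\Ng$ is an ideal of $C^G$ and is homogeneous with respect to the degrees in each $Y_i$, $\Xi_i$, and $\theta_j$. Moreover, $\theta_jc\in\Ng$ implies $c\in\Ng$ if $c$ does not involve $\theta_j$.

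An operator on a $G$-module with entries in $C$ is called a \emph{covariant} if it is fixed by the simultaneous action of $G$. Let $\T$ be the algebra of covariants on $V$; it contains all $Y_i$ and $\Xi_i$. For $u\in\T$ write $u=u^{(0)}+u^{(1)}$, where the summands have even and odd entries, respectively. The set
$$\R=\{u\in\T\,|\,\tr(vu)\in\Ng\text{ for all }v\in\T\}$$
contains $u^{(0)}$ and $u^{(1)}$ together with $u$. Hence it is a two-sided ideal.

\begin{lemma}\label{lemma_negligible}
If $H$ is a covariant on $V^{\otimes k}$ and $\#I\geq q+2$, then $\tr(He_I^+)\in\Ng$.
\end{lemma}
\begin{proof}
Changing $H$ and contracting the other tensor factors, we can assume that $k=\#I=q+2$. For $p=3$ we have $\dim V=1$, and $e_I^+$ acts as $3!=0$. Let $p>3$. Then $k<p$, and $e_I^+/k!$ is a projection onto the simple module $S^kV$. Its dimension $\binom p{q-1}$ is divisible by $p$. An invariant linear form takes $H$ to a $G$-endomorphism. The compression of this endomorphism to $S^kV$ is a scalar, so it has trace zero.
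\end{proof}

Let $W=V\oplus V$, where the first summand is even and the second is odd. By a \emph{supermatrix} we mean a covariant $Z$ on $W$ whose diagonal blocks $Z_{00},Z_{11}$ have even entries and whose other blocks have odd entries. Put $\str Z=\tr Z_{00}-\tr Z_{11}$. The group $\Symm_k$ acts on $W^{\otimes k}$ with the rule of signs. As for ordinary matrices, $\str((Z_1\otimes\cdots\otimes Z_k)\si)$ is the product of the supertraces of the products of the $Z_i$ along the cycles of $\si$. For $u\in\T$ put
$$\widehat u=\begin{pmatrix}u^{(0)}&u^{(1)}\\u^{(1)}&u^{(0)}\end{pmatrix},\qquad
\Pi=\begin{pmatrix}E&0\\0&-E\end{pmatrix},$$
where $E$ is the identity matrix. The map $u\mapsto\widehat u$ is an algebra homomorphism, $\str\widehat u=0$, and $\str(\Pi\widehat u)=2\tr u^{(0)}$.

\begin{lemma}\label{lemma_super}
For all supermatrices $Z_0,\ldots,Z_p$ we have
$$\sum_{\si\in\Symm_{p+1}}\str\bigl((Z_0\otimes\cdots\otimes Z_p)\si\bigr)\in\Ng .$$
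\end{lemma}
\begin{proof}
Decompose $W^{\otimes(p+1)}$ into copies of $V^{\otimes(p+1)}$ according to the set $I$ of even factors. If $\#I\leq q+1$, then there are at least $q+1$ odd factors. The operator $\sum\si$ antisymmetrizes them, so it annihilates this summand. If $\#I\geq q+2$, then the contribution of the summand lies in $\Ng$ by Lemma~\ref{lemma_negligible}, because $\sum\si$ is a left multiple of $e_I^+$.
\end{proof}

\begin{lemma}\label{lemma_nil}
If the entries of $z\in\T$ have no constant terms, then $z^p\in\R$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma_super} to $\Pi\widehat v,\widehat z_1,\ldots,\widehat z_p$, where $v,z_i\in\T$. Since $\str\widehat u=0$, only $(p+1)$-cycles contribute. Thus the even part of $\tr\bigl(v\sum_{\si\in\Symm_p}z_{\si(1)}\cdots z_{\si(p)}\bigr)$ lies in $\Ng$. Replacing $v$ by $\theta_jv$ with a new $\theta_j$, we get the same for the odd part. So $\T/\R$ satisfies the complete linearization of $x^p=0$. As $i!\,(p-i)!\neq0$ for $0<i<p$, it follows that $z^p=(z^{(0)})^p+(z^{(1)})^p$ in $\T/\R$.

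For the odd part we use Rosset's argument~\cite{Rosset}. The matrix $(z^{(1)})^2$ has commuting entries, and all its powers have trace zero. Since $q<p$, Newton's formulas and the Cayley--Hamilton Theorem give $(z^{(1)})^{2q}=0$.

Put $u=z^{(0)}$ and $\det(E-\zeta u)^{-1}=\sum_k\gamma_k\zeta^k$. For $k<p$ we have $k!\,\gamma_k=\tr(u^{\otimes k}e^+_{\{1,\ldots,k\}})$. Hence $\gamma_k\in\Ng$ for $q+2\leq k<p$ by Lemma~\ref{lemma_negligible}. Now
$$\sum_k u^k\zeta^k=\operatorname{adj}(E-\zeta u)\sum_k\gamma_k\zeta^k,$$
where the adjugate has constant term $E$ and degree at most $q-1$ in $\zeta$. Since $p-(q-1)=q+2$, we get $u^p-\gamma_pE\in\R$. Furthermore, $\tr(u^p)=(\tr u)^p=0$ in $C$. Taking the trace, we obtain $q\gamma_p\in\Ng$. Thus $\gamma_p\in\Ng$ and $u^p\in\R$.
\end{proof}

From now on we evaluate words in $\T$ by the rule $x_i\mapsto Y_i+\Xi_i$. By Lemma~\ref{lemma_nil}, this maps $\I_p$ into $\R$. For words $w_1,\ldots,w_k$, a permutation $\tau\in\Symm_k$, and $\alpha\in\{0,1\}^k$, put
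$$\langle w_1,\ldots,w_k\rangle_{\tau,\alpha}=\sum_{b_1,\ldots,b_k=1}^q\ \prod_{j=1}^k\bigl(w_j^{(\alpha_j)}\bigr)_{b_j,b_{\tau(j)}} .$$
Up to sign, this is a product of traces along the cycles of $\tau$.

\begin{lemma}\label{lemma_few_words}
There are $k\leq(q+1)^2$ words $w_1,\ldots,w_k$ in $x_1,\ldots,x_d$, of total degree $pq$ in each letter, such that $\langle w_1,\ldots,w_k\rangle_{\tau,\alpha}\notin\Ng$ for some $\tau$ and $\alpha$.
\end{lemma}
\begin{proof}
\textbf{1.} Choose pairwise different generators $\theta_{ij}$ among $\theta_1,\theta_2,\ldots$, and put
$$F=\prod_{i=1}^d\Bigl(\det(Y_i)^{q+1}\prod_{j=1}^q\theta_{ij}\tr(\Xi_i^{2j-1})\Bigr).$$
We show that $F\notin\Ng$. Consider the linear form that applies $\prod_{i\leq d}\det(\partial/\partial Y_i)^{q+1}$ and then takes the coefficient of the product of all $\theta_{ij}$ and all entries of $\Xi_1,\ldots,\Xi_d$. It is well defined on $C$, because derivations annihilate $p$-th powers, and it is $G$-invariant. Cayley's identity states that
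$$\det(\partial/\partial Y)\det(Y)^l=l(l+1)\cdots(l+q-1)\det(Y)^{l-1}.$$
Formanek's formula (see~\cite{Formanek,Procesi}), which holds over $\ZZ$, states that
$$\tr(\Xi)\tr(\Xi^3)\cdots\tr(\Xi^{2q-1})=\pm\frac{1!\,3!\cdots(2q-1)!}{1!\,2!\cdots(q-1)!}\prod_{a,b}\Xi_{ab}.$$
For $l\leq q+1$ these coefficients have no prime factor greater than $2q<p$. So the form does not vanish on $F$.

\textbf{2.} Put $P_{ij}=\Pi\,\widehat{\theta_{ij}E}$. This supermatrix commutes with every $\widehat u$ and anticommutes with $\Pi$. A \emph{monomial} will mean a product of supertraces of words in $\widehat x_1,\ldots,\widehat x_d$, the $P_{ij}$, and $\Pi$, of total degree $pq$ in each $\widehat x_i$. We have
$$2\widehat Y_i=\widehat x_i+\Pi\widehat x_i\Pi,\qquad 2\widehat\Xi_i=\widehat x_i-\Pi\widehat x_i\Pi,$$
$$\str(\Pi\widehat Y_i^{\,l})=2\tr(Y_i^l),\qquad \str(P_{ij}\widehat\Xi_i^{\,2j-1})=2\theta_{ij}\tr(\Xi_i^{2j-1}).$$
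The determinant of $Y_i$ is a polynomial in the $\tr(Y_i^l)$, and $q(q+1)+q^2=pq$. Hence $F$ is a linear combination of monomials, and some monomial lies outside $\Ng$. Choose such a monomial $F_0$ with the fewest occurrences of $\Pi$ and, subject to this, with the fewest supertraces.

\textbf{3.} We claim that $\Pi$ occurs in $F_0$ at most $q^2$ times. Put $l=q^2+1$. For $J\subset\{1,\ldots,l\}$ let $\Pi_J$ act on $W^{\otimes l}$ as $\Pi$ in the places of $J$ and as the identity elsewhere. If $\#I=q+1$, then $\Lambda^{q+1}V=0$ gives
$$\prod_{i\in I}(1+\Pi_{\{i\}})\,e_I^-=0,\qquad\prod_{i\in I}(1-\Pi_{\{i\}})\,e_I^+=0 .$$
Therefore $\Pi^{\otimes l}e_I^\pm$ lies in the span of the operators $\Pi_J\si$ with $\#J<l$ and $\si\in\Symm_l$. This span is stable under multiplication by $\Symm_l$ on both sides, and $\Pi^{\otimes l}$ commutes with $\Symm_l$. By Lemma~\ref{lemma_box}, the span contains $\Pi^{\otimes l}$.

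Suppose that $l$ occurrences of $\Pi$ can be chosen in $F_0$. The product of the supertraces containing them has the form $\str\bigl((Z_1\otimes\cdots\otimes Z_l)\Pi^{\otimes l}\si\bigr)$, where the $Z_i$ are words. Then $F_0$ is a linear combination of monomials with fewer occurrences of $\Pi$, which contradicts its choice.

\textbf{4.} The monomial $F_0$ has at most $p$ supertraces. Indeed, Lemma~\ref{lemma_super} expresses a product of $p+1$ supertraces, modulo $\Ng$, through products of fewer supertraces in the same letters.

In each supertrace move the $P_{ij}$ to the front and cut the remaining cyclic word at the occurrences of $\Pi$. We obtain $k\leq q^2+p=(q+1)^2$ words $\widehat w_1,\ldots,\widehat w_k$, some of which may be empty. Expanding in $q\times q$ blocks, we write $F_0$ as a linear combination of the elements $\langle w_1,\ldots,w_k\rangle_{\tau,\alpha}$ multiplied by products of the $\theta_{ij}$. One of these elements lies outside $\Ng$.
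\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{theo_letters}]
Take the words of Lemma~\ref{lemma_few_words} and new letters $y_j=x_{d+j}$, and put $w=y_1w_1\cdots y_kw_k$. Suppose that $w\in\I_p$. Then $\tr w\in\Ng$. Fix $\beta\in\{0,1\}^k$. The part of $\tr w$ that involves $y_j^{(\beta_j)}$ for all $j$ also lies in $\Ng$. It equals
$$\sum_{\alpha}(-1)^{\sum_{i<j}\alpha_i\beta_j}\sum_{a,b}\ \prod_{j=1}^k\bigl(y_j^{(\beta_j)}\bigr)_{a_j,b_j}\ \prod_{j=1}^k\bigl(w_j^{(\alpha_j)}\bigr)_{b_j,a_{j+1}},$$
where $a_{k+1}=a_1$. For $\tau\in\Symm_k$ replace the first product by the product of Kronecker symbols $\prod_j\delta(a_{j+1},b_{\tau(j)})$. This contraction is $G$-equivariant, so
$$\sum_\alpha(-1)^{\sum_{i<j}\alpha_i\beta_j}\langle w_1,\ldots,w_k\rangle_{\tau,\alpha}\in\Ng .$$
As $\beta$ varies, the signs run over all characters of $(\alpha_1,\ldots,\alpha_{k-1})\in(\ZZ/2\ZZ)^{k-1}$. The two values of $\alpha_k$ are then separated by parity. Hence every $\langle w_1,\ldots,w_k\rangle_{\tau,\alpha}$ lies in $\Ng$, which contradicts Lemma~\ref{lemma_few_words}.
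\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
The lower bounds need a proof only when they are positive.

\textbf{1)} Theorem~\ref{theo_letters} gives
$$pq\bigl(d-(q+1)^2\bigr)<N(p,d)\leq\left(pq+\binom q2\right)d+1 .$$
It remains to apply Lemma~\ref{lemma_DN} and the inequality $D(p,d)\geq N(p,d-1)$.

\textbf{2)} Let $\mathcal B$ be the algebra of $s\times s$ matrices over $\F_{d'}/\I_p$, for a large $d'$, whose constant terms form a strictly upper triangular matrix. By Lemma~\ref{lemma_matrices}, it satisfies the identity $x^n=0$. Put $h=\lfloor s/2\rfloor$ and fix $t\geq1$. Consider letters $x_{lij}$ for $1\leq l\leq t$ and $1\leq j\leq h<i\leq s$. By Theorem~\ref{theo_letters}, there is a word $w\notin\I_p$ of degree $pq$ in each of them, with at most $(q+1)^2$ further letters $y$. Denoting matrix units by $E_{ij}$, take the following elements of $\mathcal B$:
$$\sum_{i,j}x_{lij}E_{ij}\quad(1\leq l\leq t),\qquad yE_{s1},\qquad E_{i,i+1}\quad(1\leq i<s).$$
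There are at most $t+(q+1)^2+s-1$ of them.

Each letter of $w$ stands in a position $(i,j)$, with $j\leq h<i$, of one of these matrices $Z$. Replace this letter by the word
$$(E_{h,h+1}\cdots E_{i-1,i})\,Z\,(E_{j,j+1}\cdots E_{h-1,h})$$
of length $i-j+1$, and multiply the resulting product by $E_{h,h+1}$ on the right. We obtain $wE_{h,h+1}\neq0$. The sum of $i-j+1$ over all positions is $\lfloor s^2/4\rfloor(s/2+1)$, which is at least $s^3/8$ for $s\geq2$. Hence
$$N\bigl(n,\,t+(q+1)^2+s-1\bigr)>\frac{s^3}{8}\,pq\,t .$$
Take $t=d-(q+1)^2-s$. Both $N(n,d)$ and $D(n,d)$ are at least $N(n,d-1)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_quiver}]
Let $A_1,\ldots,A_t$ be the generic matrices of the parallel arrows, and let $B$ be the product of the generic matrices along the rest of the cycle. By Donkin's Theorem~\cite{Donkin94}, the invariants of $\Q$ are generated by the $\si_k$ of closed paths. So the substitution $X_i\mapsto A_iB$ maps $R_{n,t}$ onto the algebra of invariants of $\Q$. It is injective, as we see by specializing the factors of $B$ to the identity matrix, and it multiplies degrees by $m$.
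\end{proof}

\end{document}
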